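# Exact temperature distribution and relaxation rate of a long driven ion chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the equally spaced ion chain driven by thermal baths in the limit of many ions, keeping the full $1/r^3$ coupling. We obtain the bulk temperature distribution for any finite number of well-separated baths with arbitrary driving rates, one of them on an end ion. With baths on the two ends the distribution is flat, and its height explains why an intermediate driving rate is the most effective. With a bath inside the chain, the known mirror image is the first of infinitely many images, which become dense when the bath divides the chain in an irrational ratio. We also prove that the slowest relaxation rate of the edge-driven chain is of order $N^{-z}$ with $z=2+\sqrt{1+2/\ln2}\approx3.97$, in place of the value 3 known for nearest-neighbor coupling.

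## I. Introduction

Trapped ions allow heat transport to be studied one particle at a time. Lin and Duan [1] computed numerically the steady state of an ion chain driven by two baths. They found a temperature plateau, an optimal driving rate, and a mirror image of an interior bath, and they left many of these features unexplained. Later computations extended the picture to sympathetic cooling [2] and to other crystal shapes [3].

Exact results have relied on a short coupling range. Rieder, Lebowitz and Lieb solved the nearest-neighbor chain [4], and the large-$N$ limits of such chains can be found by averaging over a rapid phase [5,6]. For power-law coupling, Andreucci et al. [7] had to proceed numerically because the coupling matrix is dense. As for the dynamics, Becker and Menegaki proved that the nearest-neighbor spectral gap is of order $N^{-3}$ [8]. With Yu they treated next-nearest neighbors and asked what happens for truly long-range coupling [9].

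In this paper we treat both problems for the Coulomb chain of Ref. [1]. Theorem 1 reduces its steady state to a finite system of equations for plane waves. This yields the plateau height, Eq. (11), and the positions and shapes of an infinite family of images (Theorem 2). Theorem 3 gives the exact exponent of the gap, answering the question of Ref. [9] for this model.

We use a Wiener–Hopf factorization for completely monotone couplings, an idea due to Kwaśnicki [10] and developed for Toeplitz matrices in Ref. [11]. The ion matrix is not Toeplitz, since its diagonal has an inverse-square tail at each end. Controlling this tail is the main step, and the tail is also the origin of the new exponent.

Section II introduces the model and the method. Section III treats the steady state, Sec. IV the relaxation, and Sec. V concludes.

## II. Model

In the units of Ref. [1], the transverse motion obeys

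$$\dot x=p,\qquad \dot p=-Ax-\Gamma p+\sqrt{2\Gamma}\,\zeta,\qquad A=\omega_x^2-L_N,\qquad (L_Nu)_n=\sum_{j\ne n}\frac{u_n-u_j}{|n-j|^3}.\tag{1}$$

Here $1\le n,j\le N$ and $\Gamma=\mathrm{diag}(\gamma_n)$. The independent white noises $\zeta_b$ have strengths $\Theta_b$. In Ref. [1], $\Theta_b=\sqrt{A_{bb}}\,(T_b^B+\frac12)$.

Let $L$ and $L_+$ be the analogues of $L_N$ on $\mathbb Z$ and on $n\ge1$. The symbol of $L$ is $\varepsilon(q)=2\sum_{r\ge1}r^{-3}(1-\cos qr)$, with maximum $\varepsilon(\pi)=4.207\ldots$. We write $\omega_k^2=\omega_x^2-\varepsilon(k)$ and $v=\varepsilon'(k)$, and assume the stability condition $\omega_\pi^2>0$. Constants $c,C>0$ do not depend on $N$.

The tail $V_n=\sum_{r\ge n}r^{-3}$ satisfies $V_n\ge1/(2n^2)$ and, for $n\ge2$, $V_n\le1/[2n(n-1)]$. Extend a vector $u$ by zero to $\mathbb Z$, and put $F=(L_N-\varepsilon(k))u$ and $\sigma=(L-\varepsilon(k))u$. Then

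$$\sigma_n=F_n+(V_n+V_{N+1-n})u_n\quad(1\le n\le N),\qquad \sigma_n=-\sum_j\frac{u_j}{|n-j|^3}\quad\text{otherwise}.\tag{2}$$

For $L_+$ the term $V_{N+1-n}$ is absent.

### A. Factorization of the coupling

Put $s=2-2\cos q$ and $s_k=2-2\cos k$. For $0<k\le\pi$ define $h_k$ by $\varepsilon(q)-\varepsilon(k)=(s-s_k)h_k(q)$. In particular $v=2h_k(k)\sin k$.

**Lemma 1.**

(a) $h_k(q)$ decreases in $k$ and $q$ on $[0,\pi]$, with minimum $h_\pi(\pi)=\ln2$. The function $h_k(q)^{-1/2}$ extends continuously to $[0,\pi]^2$ and vanishes at $(0,0)$.

(b) $1/h_k(q)=1/h_k(k)+(s-s_k)\sum_n\rho_ne^{inq}$. Here $\rho_n=\rho_{-n}\ge0$ is nonincreasing in $|n|$, $\rho_0>0$, and $\sum_n\rho_n\le1/(s_k\ln2)$.

(c) $1/h_k(q)=|\sum_{j\ge0}B_je^{ijq}|^2$, where $B$ has a summable convolution inverse supported on $j\ge0$. We have $B_0>0$. For $j\ge1$, $B_j\le0$ and $|B_j|$ is nonincreasing. Moreover $\|B\|:=\sum_j|B_j|\le1.99$, and $\sum_{j\ge n}|B_j|\to0$ uniformly in $k$.

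*Proof.* Let $a=2\cosh t-2$. Inserting $r^{-3}=\frac12\int_0^\infty t^2e^{-rt}dt$ gives

$$\varepsilon(q)=\frac12\int_0^\infty t^2\coth\frac t2\,\frac{s\,dt}{s+a},\qquad h_k(q)=\int_0^\infty\frac{t^2\sinh t\,dt}{(s+a)(s_k+a)}.$$

This proves (a). The value $\ln2$ follows by partial integration.

Thus $h_k$ is a Stieltjes function of $s$. The reciprocal of such a function is a complete Bernstein function [12, Theorems 6.2 and 7.3], that is,

$$1/h_k=c'+c''s+\int\frac{s}{s+a}\,d\nu(a),\qquad c',c'',\nu\ge0 .$$

The Fourier coefficients of $1/(s+a)$ are $e^{-t|n|}/(2\sinh t)$. Taking the divided difference in $s$ gives (b), with $\sum\rho_n=[1/h_k(k)-1/h_k(0)]/s_k$.

The same representation shows that the Fourier coefficients $c_n$ of $1/h_k$ are nonpositive for $n\ge1$, with $|c_n|$ nonincreasing. We now use the classical random-walk factorization [13]. Write $1/h_k=c_0(1-\phi)$, where $\phi$ has nonnegative coefficients of sum less than one. Then $\ln h_k$ has summable coefficients $\Lambda_n$, nonnegative for $n\neq0$. Define

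$$\sum_jB_je^{ijq}=\exp\Big(-\frac{\Lambda_0}2-\sum_{n\ge1}\Lambda_ne^{inq}\Big).$$

Its reciprocal has summable coefficients $P_l\ge0$, and $B_j=\sum_{l\ge0}P_lc_{j+l}$. This gives the signs and the monotonicity. Hence

$$\|B\|=2B_0-h_k(0)^{-1/2}\le2h_k(\pi)^{-1/2}-h_k(0)^{-1/2}.$$

At $s_k=0.04$, the bound $2-2\cos kr\le\min(r^2s_k,4)$ gives $h_k(0)\le\sum_{r\le10}r^{-1}+100V_{11}<3.4$. Therefore $h_k(\pi)=(\varepsilon(\pi)-\varepsilon(k))/(4-s_k)>1.02$ there. By (a), $\|B\|\le2/\sqrt{1.02}<1.99$ for $s_k\le0.04$, and $\|B\|\le2/\sqrt{\ln2}-1/\sqrt{3.4}<1.9$ otherwise.

Finally, bounding the real part of the symbol of $B$ by its modulus gives

$$\sum_{j\ge1}|B_j|(1-\cos jq)\le h_k(q)^{-1/2}-h_k(0)^{-1/2}.$$

Averaging over $0\le q\le2/n$ bounds $\sum_{j\ge n}|B_j|$ by $2[h_k(2/n)^{-1/2}-h_k(0)^{-1/2}]$. This tends to zero uniformly by (a). ∎

Let $(\Delta_ky)_n=2y_n\cos k-y_{n+1}-y_{n-1}$. Let $S_n=\sin kn/\sin k$ for $n\ge1$ and $S_n=0$ otherwise. For bounded $u$, part (b) gives

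$$y=u-\rho*\sigma\quad\Longrightarrow\quad\Delta_ky=\sigma/h_k(k).\tag{3}$$

If $u$ is supported on $n\ge1$, part (c) shows that $u=B*Y$, where $Y$ is supported on $n\ge1$ and $\Delta_kY=B^T\sigma$. Here $(B^T\sigma)_l=\sum_{j\ge0}B_j\sigma_{l+j}$. Solving this recursion gives

$$u_n=\frac{u_1}{B_0}\kappa_n-\sum_{l=1}^{n-1}\kappa_{n-l}(B^T\sigma)_l,\qquad \kappa=B*S,\qquad|\kappa_n|\le\|B\|\min\Big(n,\frac1{\sin k}\Big).\tag{4}$$

Conversely, if bounded sequences $u,\sigma$ satisfy (4), then $(L-\varepsilon(k))u=\sigma$ on $n\ge1$, because $B^T$ is invertible there.

Let $\|u\|_*=\sup_{n\ge2}|u_n|/[n(n-1)]$. If $u_1=0$, then $|V_nu_n|\le\|u\|_*/2$. With $\sigma=Vu$, the sum in (4) therefore has $*$-norm at most

$$\tfrac14\|B\|^2\|u\|_*\le0.991\,\|u\|_*.\tag{5}$$

This contraction holds over the whole band.

### B. Reflection at an end

**Lemma 2.** Let $0<k<\pi$. For each $(u_1,f)\in\mathbb C^2$, the equation $(L_+-\varepsilon(k))u=fe_1$ has exactly one bounded solution with first component $u_1$. It satisfies $u_n=a_+e^{ik(n-1)}+a_-e^{-ik(n-1)}+o(1)$, where $a_\pm$ are continuous in $k$ and

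$$\operatorname{Im}(u_1\bar f)=\tfrac v2\big(|a_+|^2-|a_-|^2\big).\tag{6}$$

*Proof.* By (5), Eq. (4) with $\sigma=Vu+fe_1$ has a unique solution with $\|u\|_*<\infty$, so $\sigma$ is bounded. Repeated use of $|\kappa_n|\le2/\sin k$ gives $u_n=O(n)$, then $u_n=O(\ln n)$, then $u_n=O(1)$. Hence $\sigma_n=O(n^{-2})$. These bounds are locally uniform in $k$, and $B$ is continuous in $k$ as an element of $\ell^1$. This gives the asymptotic form and, by uniqueness, the continuity.

Now sum $\operatorname{Im}[\bar Y_n(\Delta_kY)_n]$ over $n\ge1$. The result is $\operatorname{Im}\sum\bar u_n\sigma_n=\operatorname{Im}(\bar u_1f)$. The sum also telescopes to $-\lim\operatorname{Im}(\bar Y_nY_{n+1})$. The amplitudes of $Y$ have moduli $h_k(k)^{1/2}|a_\pm|$, and (6) follows. ∎

The Hermitian form on the left of (6) is nondegenerate, so the map $(u_1,f)\mapsto(a_+,a_-)$ is invertible. By (6), a nonzero solution with $a_-=0$ has $f\ne0$. Let $\Phi$ be this outgoing solution with $f=1$, let $a$ be its amplitude $a_+$, and define

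$$m(k)=\Phi_1,\qquad r_*(k)=-a/\bar a,\qquad \operatorname{Im}m=\tfrac v2|a|^2>0.\tag{7}$$

These functions contain no parameters. They can be computed by iterating (4), which converges geometrically.

## III. Steady-State Temperature Distribution

We mark ions $1$ and $N$ and a fixed number of interior ions. Only marked ions have baths, the rates are fixed, and $\gamma_1>0$. We let $N\to\infty$ so that the distances between marked ions diverge. An ion $j=j(N)$ is a *bulk ion* if its distance from the marked ions diverges.

Fourier transformation of (1) gives the steady kinetic temperature

$$\langle p_j^2\rangle=\sum_b\Theta_bw_{jb},\qquad w_{jb}=\frac{2\gamma_b}\pi\int_0^\infty\omega^2|G_{jb}|^2d\omega,\qquad G=(A-\omega^2-i\omega\Gamma)^{-1}.\tag{8}$$

The formula for $\langle x_j^2\rangle$ lacks the factor $\omega^2$. A mode that vanishes at every bath is undamped and is not included in (8). The proof below shows that such modes contribute $o(1)$ if the initial covariance is uniformly bounded.

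### A. Reduction to plane waves

With $\omega=\omega_k$, assign to an end ion and to a marked interior ion, respectively,

$$r_n=r_*\frac{1-i\omega\gamma_n\bar m}{1-i\omega\gamma_nm},\qquad g_n=\frac{\omega\gamma_n}{v(1-i\omega\gamma_n\rho_0)}.\tag{9}$$

For a bath $b$, let $\psi_b(n)$ be a combination of $e^{\pm ikn}$ on each segment between marked ions. We require it to be continuous at the marked ions, where its incoming and outgoing amplitudes obey

$$\begin{aligned}\text{out}&=r_n\,\text{in}+\delta_{nb}\sqrt{(1-|r_n|^2)/2}&&\text{at an end},\\(1+g_n)\psi_b(n)&=\text{in}_{\rm left}+\text{in}_{\rm right}+\delta_{nb}\sqrt{\operatorname{Re}g_n}&&\text{in the interior}.\end{aligned}\tag{10}$$

This square system is uniquely solvable for all values of the phases. Indeed, without a source the absorbed fluxes $(1-|r_n|^2)|\text{in}|^2$ and $2\operatorname{Re}g_n\,|\psi(n)|^2$ sum to zero. Since $|r_1|<1$, the wave vanishes on the first segment, and (10) makes it vanish on each following one.

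**Theorem 1.** For every bulk ion $j$ and every $0<\delta<\pi/2$,

$$-o(1)\le w_{jb}-\int_\delta^{\pi-\delta}|\psi_b(j)|^2\frac{dk}\pi\le\frac{2\delta}\pi+o(1).$$

The same holds for the weights of $\langle x_j^2\rangle$, with a factor $\omega_k^{-2}$ in the integrand and $\omega_\pi^{-2}$ in the error.

The two variances together give the phonon number used as temperature in Ref. [1].

*Proof.* We have $-\bar G=(L_N-\varepsilon(k)-i\omega\Gamma)^{-1}$. Take any sequence $k=k(N)\in[\delta,\pi-\delta]$ and solutions of

$$(L_N-\varepsilon(k)-i\omega\Gamma)u=fe_b,\qquad \|u\|_\infty+|f|=1 .$$

By (2), $|\sigma_n|\le C(1+D_n)^{-2}$, where $D_n$ is the distance from the marked ions. Apply variation of constants to (3), starting at the middle of a segment. It shows that $u$ equals a bounded combination of $e^{\pm ikn}$ on that segment, up to an error that vanishes as $D_n\to\infty$, uniformly in $N$.

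Pass to a subsequence along which $k$, $f$, the phases, the amplitudes, and $u$ near each marked ion converge. We identify the local limits.

At an end ion $n$, Lemma 2 shows that the limit is $\alpha\Phi+\alpha'\bar\Phi$, with

$$\alpha(1-i\omega\gamma_nm)+\alpha'(1-i\omega\gamma_n\bar m)=f\delta_{nb}.$$

Its outgoing and incoming amplitudes are $\alpha a$ and $\alpha'\bar a$.

At a marked interior ion $n$, the limit of $\sigma$ is $f'e_n$, with $f'=i\omega\gamma_nu_n+f\delta_{nb}$. By (3), $u_n=y_n+\rho_0f'$, and $y_l$ is the sum of the incoming waves and $(if'/v)e^{ik|l-n|}$. Eliminating $f'$ gives

$$(1+g_n)y_n=\text{in}_{\rm left}+\text{in}_{\rm right}+\frac{if\delta_{nb}}{v(1-i\omega\gamma_n\rho_0)}.$$

In both cases we obtain (10), with the source multiplied by $f/\sqrt{v\omega\gamma_b}$ and by a phase. If $f\to0$, all amplitudes and all local limits vanish. Then $\|u\|_\infty\to0$, contradicting the normalization. So for large $N$ no undamped mode lies in this frequency range, and

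$$v\omega\gamma_b|G_{jb}|^2-|\psi_b(j)|^2\to0\quad\text{uniformly on }[\delta,\pi-\delta].$$

Since $2\omega|d\omega|=v\,dk$, this range contributes the stated integral to (8).

To bound the rest, set all $\Theta_b=1$, so that the Gibbs state is stationary. The spectral measure of $\langle p_j(t)p_j(0)\rangle$ has density $(2/\pi)\sum_b\gamma_b\omega^2|G_{jb}|^2$, plus atoms at the undamped modes. Seen from ion $j$, the drift matrices are uniformly bounded and converge strongly to that of the infinite undamped chain. Hence the correlation tends to $\int_0^\pi\cos(\omega_kt)\,dk/\pi$ for each $t$.

By Lévy's continuity theorem, the mass outside our range, atoms included, tends to $2\delta/\pi$. All contributions are nonnegative, which proves the claim. The same argument applies to $x_j$. ∎

As $\delta$ is arbitrary, the proof also gives $\sum_bw_{jb}\to1$.

### B. Baths on the two ends

In this case (10) gives

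$$|\psi_1(j)|^2=\frac{(1-|r_1|^2)\,|1+r_Ne^{2ik(N-j)}|^2}{2\,|1-r_1r_Ne^{2ik(N-1)}|^2}.$$

Expand the denominator in a geometric series. For a bulk ion, the Riemann–Lebesgue lemma removes all oscillating terms and leaves $(1-|r_1|^2)(1+|r_N|^2)/[2(1-|r_1r_N|^2)]$. By (9),

$$\frac{1-|r_n|^2}{1+|r_n|^2}=2\omega\tilde\gamma_n\operatorname{Im}m,\qquad \tilde\gamma_n=\frac{\gamma_n}{1+\omega_k^2|m(k)|^2\gamma_n^2}.$$

Letting $\delta\to0$, we obtain

$$\lim_{N\to\infty}\langle p_j^2\rangle=\int_0^\pi\frac{\tilde\gamma_1\Theta_1+\tilde\gamma_N\Theta_N}{\tilde\gamma_1+\tilde\gamma_N}\,\frac{dk}\pi .\tag{11}$$

The bulk distribution is therefore flat, and equal rates give the mean of the two bath values. Each bath acts through $\tilde\gamma$, which vanishes for both weak and strong driving and peaks at $\gamma=1/(\omega_k|m(k)|)$. The optimal rate thus scales as $1/\omega_x$ for a stiff trap. This is consistent with the value $0.1$ found at $\omega_x=10$ in Ref. [1].

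### C. A bath inside the chain

Now place the baths on ion $1$ and on an interior ion $b$, and leave ion $N$ free. Put $\ell_1=b-1$ and $\ell_2=N-b$. We consider bulk ions $j>b$, for which $\langle p_j^2\rangle=\Theta_b+(\Theta_1-\Theta_b)w_{j1}+o(1)$.

With $R=|r_1|$, $g=g_b$ and $g'=\operatorname{Re}g$, define the functions of $k$

$$\alpha_0=1+2g'\frac{1+R^2}{1-R^2},\qquad\alpha_1=\frac{4g'R}{1-R^2},\qquad W=(\alpha_0^2-\alpha_1^2)^{-1/2},$$

$$\tau=-\frac{\alpha_1}{\alpha_0+1/W},\qquad \xi=\frac{R\tau-g(1+R\tau)}{1+g(1+R\tau)},\qquad Z_{\mu\nu}=W\,(\tau e^{-i\arg r_1})^\mu(\xi r_*)^\nu .$$

Here $\mu,\nu\ge0$ are integers. Let $\ell_{\mu\nu}=\mu\ell_1-\nu\ell_2$.

**Theorem 2.** Suppose that $\ell_1/\ell_2$ tends to an irrational number $\vartheta$.

(a) If the distance between $N-j$ and each $|\ell_{\mu\nu}|$ diverges, then $w_{j1}\to\overline W=\int_0^\pi W\,dk/\pi$.

(b) If $N-j=|\ell_{\mu\nu}|+d$ with $d$ fixed, then $w_{j1}\to\overline W+I_{\mu\nu}(d)$, where

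$$I_{\mu\nu}(d)=\operatorname{Re}\int_0^\pi Z_{\mu\nu}\,r_*\,e^{2ikd}\,\frac{dk}\pi$$

for $\mu\vartheta>\nu$. For $\mu\vartheta<\nu$, replace $Z_{\mu\nu}$ by its conjugate.

(c) For every $\gamma_b>0$, and every $\gamma_1>0$ with at most one exception, only finitely many pairs with $|\mu\vartheta-\nu|<1$ have $I_{\mu\nu}\equiv0$. The limiting positions $(N-j)/\ell_2$ of nonzero images are therefore dense in $(0,1)$.

*Proof.* Put $X=r_1e^{2ik\ell_1}=Re^{i\theta}$ and $e^{i\varphi}=r_*e^{2ik\ell_2}$. Solving (10) gives

$$|\psi_1(j)|^2=\mathcal W\,\big[1+\operatorname{Re}(r_*e^{2ik(N-j)})\big],\qquad \mathcal W=\frac{1-R^2}{|P+Qe^{i\varphi}|^2},$$

with $P=1+g(1+X)$ and $Q=g(1+X)-X$. For $|X|<1$ we have

$$|P|^2-|Q|^2=1-|X|^2+2g'|1+X|^2>0 .$$

Thus for $\nu\ge0$ the coefficient of $e^{i\nu\varphi}$ in $\mathcal W$ is $(-Q/P)^\nu/(\alpha_0+\alpha_1\cos\theta)$. The factor $1/(\alpha_0+\alpha_1\cos\theta)$ is $W$ times the Poisson kernel at the point $\tau$, and $Q/P$ is analytic in $X$. By Poisson's formula, the coefficient of $e^{-i\mu\theta+i\nu\varphi}$ is $W\tau^\mu\xi^\nu$.

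The Fourier series of $\mathcal W$ therefore consists of three kinds of terms:

- the constant $W$;
- the terms $Z_{\mu\nu}e^{-2ik\ell_{\mu\nu}}$ with $(\mu,\nu)\ne(0,0)$, and their conjugates;
- terms with phases $\pm2k(\mu\ell_1+\nu\ell_2)$, where $\mu,\nu\ge1$.

The series converges uniformly for $k\in[\delta,\pi-\delta]$. After multiplication by the bracket, only terms of bounded frequency survive the integration over $k$. The last kind never survives, since $N-j<\ell_2$. As $\vartheta$ is irrational, different $|\ell_{\mu\nu}|$ separate from each other without bound. We have $|Z_{\mu\nu}|\le W\le1$, so we may let $\delta\to0$. This proves (a) and (b).

For (c), uniqueness of Fourier coefficients shows that $I_{\mu\nu}\equiv0$ implies $|Z_{\mu\nu}(k)|=|Z_{\mu\nu}(\pi-k)|$ for all $k$. As $k\to0$, Lemma 1 gives

$$g'(k)\le\frac{C}{h_k(k)\sin k},\qquad g'(\pi-k)\ge\frac c{\sin k},\qquad h_k(k)\to\infty .$$

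We can therefore fix $k$ with $g'(k)\ne g'(\pi-k)$. The pair $(W,|\tau|)$ determines $\alpha_0$ and $\alpha_1$, and hence $4g'^2=(\alpha_0-1)^2-\alpha_1^2$. So this pair differs at $k$ and $\pi-k$.

We exclude the single possible value of $\gamma_1$ for which $R(k)=0$. Note also that $\xi\neq0$, because $\rho_0>0$ makes $g$ nonreal. If $R(\pi-k)=0$, the two moduli differ for all $\mu\ge1$. Otherwise, taking logarithms turns their equality into a nontrivial affine equation for $(\mu,\nu)$. Its integer solutions lie on a line of rational direction, or number at most one. Only finitely many of them lie in the strip $|\mu\vartheta-\nu|<1$. Density follows from the irrationality of $\vartheta$. ∎

The mirror image of the interior bath seen in Ref. [1] is $(\mu,\nu)=(1,0)$, at $j=N+1-b$. The next images are $(2,0)$ and $(1,1)$. For the geometry $N=101$, $b=30$ of that work, their asymptotic positions are near ions $43$ and $59$. The height and width of each image stay fixed as the chain grows.

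## IV. Temperature evolution

We return to fixed rates $\gamma_1,\gamma_N>0$ on the two ends only. The drift matrix is $\Omega(x,p)=(-p,\,Ax+\Gamma p)$. A deviation $\mathcal C$ of the covariance from its steady value evolves into $e^{-\Omega t}\mathcal Ce^{-\Omega^Tt}$. Let $\lambda_{\min}$ be the smallest real part of an eigenvalue of $\Omega$, and define $\beta>1$ and $z$ by

$$\beta(\beta-1)=\frac1{2\ln2},\qquad z=1+2\beta=2+\sqrt{1+\frac2{\ln2}}=3.971\ldots$$

**Theorem 3.** For all sufficiently large $N$,

$$cN^{-z}\le\lambda_{\min}\le CN^{-z},\qquad \|e^{-\Omega t}\|\le e^{\pi/2-cN^{-z}t},$$

where the operator norm is taken with respect to the energy $\langle x,Ax\rangle+\|p\|^2$.

The exponent has a simple origin. The envelope of the zigzag mode feels the operator $-\ln2\,\partial_n^2+1/(2n^2)$ near an end. It therefore grows as $n^\beta$, and its weight on the damped ion is of order $N^{-1-2\beta}$. We now prove this, and show that no other mode decays on a longer scale. We write $\nabla^2f_n=f_{n+1}-2f_n+f_{n-1}$.

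**Lemma 3.** Let $Q_n\ge0$ satisfy $Q_n=\beta(\beta-1)n^{-2}+O(n^{-3}+N^{-2})$ for $1\le n\le(N+1)/2$. Let $K(\cdot,l)$ solve $\nabla^2K=QK$ with $K(l,l)=0$ and $K(l+1,l)=1$. For $0\le l<n$ in this range,

$$0\le K(n,l)\le Cn^\beta(1+l)^{1-\beta}.$$

If $Q_n\ge\beta(\beta-1)n^{-2}$, then also $K(n,l)\ge c_ln^\beta$ with $c_l>0$.

*Proof.* The sequence $f_n=(n-1+\beta)\cdots(1+\beta)/(n-1)!$, with $f_0=0$ and $f_1=1$, is comparable to $n^\beta$. It solves the equation with $Q_n^0=\beta(\beta-1)/[n(n+\beta-1)]$. For this potential $K(n,0)=f_n$, and $K(n,l)=f_nf_l\sum_{j=l}^{n-1}(f_jf_{j+1})^{-1}$ for $l\ge1$. Both bounds hold for this kernel. Since $\sum n|Q_n-Q_n^0|\le C$, variation of constants and Gronwall's inequality transfer the upper bound to $Q$. The lower bound follows from monotonicity in $Q$. ∎

**Lemma 4.** Let $d_n=\min(n,N+1-n)$. For large $N$, all $0<k\le\pi$, and all $u$, with $F=(L_N-\varepsilon(k))u$,

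$$\max_n\frac{|u_n|}{d_n^\beta}\le C\Big(|u_1|+|u_N|+\max_nd_n^{3-\beta}|F_n|\Big).$$

*Proof.* Otherwise there is a sequence with $N\to\infty$ for which the left side equals $1$ and the bracket tends to zero. By (2), $|\sigma_n|\le C(1+D_n)^{\beta-2}$ on $\mathbb Z$, where $D_n$ is the distance from $\{1,N\}$. Recall that $1<\beta<2$.

*Step 1: the ends.* Along a subsequence, $u_n\to u_n^*$ for each $n$, with $u_1^*=0$ and $\|u^*\|_*<\infty$. The uniform tail bound on $B$ gives $\limsup|(B^T\sigma)_l|\le1.99\|u^*\|_*/2$. As in (5), Eq. (4) then gives $\|u^*\|_*\le0.991\|u^*\|_*$, so $u^*=0$. The same holds at the other end. By (2) and dominated convergence, $\|\sigma\|_\infty\to0$.

*Step 2: small $k$.* Let $l\le(N+1)/2$. Sites $n\ge l$ with $|n-N|\ge N/4$ have $|\sigma_n|\le Cl^{\beta-2}$. On the remaining sites $n\ge l$, monotonicity gives $|B_{n-l}|\le C/N$, while $\sum|\sigma_n|\le CN^{\beta-1}$. Hence $|(B^T\sigma)_l|\le Cl^{\beta-2}$.

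For $k\le\pi/2$ we have $|S_n-S_{n-1}|\le\sqrt2$. Therefore

$$|\kappa_n|=\Big|h_k(0)^{-1/2}S_n+\sum_{j\ge1}|B_j|(S_n-S_{n-j})\Big|\le\frac{n}{\sqrt{h_k(0)}}+\sqrt2\sum_{l=1}^n\sum_{j\ge l}|B_j|.$$

By Lemma 1, for every $\eta>0$ there is $k_0>0$ such that $|\kappa_n|\le\eta n+C_\eta$ for $k\le k_0$. Equation (4) gives, for $n\le(N+1)/2$,

$$|u_n|\le o(1)\,n+C\eta n^\beta+C_\eta'n^{\beta-1}.$$

Fix $\eta$ so that $C\eta\le1/4$. Then $|u_n|\le n^\beta/2$ beyond a fixed index, and Step 1 covers the smaller indices. The reflected estimate holds on the other half. This contradicts the normalization if $k\le k_0$ along a subsequence.

*Step 3: $k\ge k_0$.* Now $\rho$ is bounded in $\ell^1$, so $\|y-u\|_\infty\to0$ in (3). In particular $y_0,y_1\to0$. Also $\sum|F_n|\to0$. Solving (3), with $|S_n|\le n$ and $h_k(k)\ge\ln2$, gives

$$|u_n|\le o(1)\,n+\sum_{l=1}^{n-1}(n-l)\frac{V_l+V_{N+1-l}}{\ln2}|u_l| .$$

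Lemma 3 yields $|u_n|\le o(1)K(n,0)\le o(1)n^\beta$ for $n\le(N+1)/2$. Together with its reflection, this is again a contradiction. ∎

Let $H=\varepsilon(\pi)-L_N$, so that $A=\omega_\pi^2+H$. By (2),

$$\langle u,Hu\rangle=\int_0^\pi(4-s)h_\pi(q)\,|\hat u(q)|^2\frac{dq}\pi+\sum_n(V_n+V_{N+1-n})u_n^2\qquad(u\text{ real}).\tag{12}$$

**Lemma 5.** If $\phi$ is a real unit eigenvector of $H$, even or odd under reflection, with eigenvalue $E=O(N^{-2})$, then $\phi_1^2\le CN^{-z}$.

*Proof.* Write $E=\varepsilon(\pi)-\varepsilon(k)$. Then $4-s_k=O(N^{-2})$ and $h_k(k)=\ln2+O(N^{-2})$. By Lemma 4, $\phi_1\ne0$, and $u=\phi/\phi_1$ obeys $|u_n|\le Cd_n^\beta$. Hence $\sigma$ is bounded and $|y-u|\le C_0$ in (3). It suffices to prove the claim along a subsequence of any given sequence, so we may assume that $u$ and $y$ converge pointwise to $u^*$ and $y^*$.

The limit satisfies $H_+u^*=0$ and $u_1^*=1$, where $H_+=\varepsilon(\pi)-L_+\ge V$. It is unbounded. Otherwise, with $\chi_n=\max(1-n/M,0)$,

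$$V_1\chi_1^2\le\langle\chi u^*,H_+\chi u^*\rangle=-\frac12\sum_{n\ne l}\frac{(\chi_n-\chi_l)^2}{|n-l|^3}u_n^*u_l^*=O\Big(\frac{\ln M}M\Big),$$

which fails for large $M$.

So there is $n_0\ge1$ with $|y^*_{n_0+1}|>\max(|y^*_{n_0}|,C_0)$. Put $f_n=\pm(-1)^ny_n-C_0$, with the sign that makes $f_{n_0+1}$ positive. Then $f_{n_0+1}-\max(f_{n_0},0)\ge c$ for large $N$. Moreover $\pm(-1)^nu_n\ge f_n$, so (3) gives

$$\nabla^2f_n\ge\frac{V_n}{\ln2}f_n-CN^{-2}n^\beta\qquad(1\le n\le N/2).$$

Use Lemma 3 with $Q=V/\ln2$. Since $K(n,n_0+1)\le K(n,n_0)$, variation of constants gives

$$f_n\ge cK(n,n_0)-CN^{-2}\sum_{n_0<l<n}K(n,l)l^\beta\ge n^\beta\big(c'-C'n^2/N^2\big).$$

Thus $|u_n|\ge c'n^\beta/2$ for $n_0<n\le c''N$, and $\phi_1^{-2}=\|u\|^2\ge cN^z$. ∎

*Proof of Theorem 3.* We first bound $G$ for real $\omega$. Let $\omega_\pi\le|\omega|<\omega_x$ and $(A-\omega^2-i\omega\Gamma)u=f$. Taking the imaginary part of the scalar product with $u$ gives $|u_1|^2+|u_N|^2\le C\|f\|\|u\|$. Lemma 4 then gives

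$$\|u\|\le CN^{z/2}\big(\|f\|\|u\|\big)^{1/2}+CN^{7/2}\|f\|.$$

Since $z>7/2$, we obtain $\|G\|\le CN^z$. A Neumann series extends this bound to a distance $cN^{-z}$ outside the band. Farther away, $\|G\|\le1/\operatorname{dist}(\omega^2,[\omega_\pi^2,\omega_x^2])$.

The equation $(\Omega-i\omega)(x,p)=(f,f')$ is solved by $x=G[f'+(\Gamma-i\omega)f]$ and $p=-i\omega x-f$. As $\Omega$ is uniformly bounded, $\|(\Omega-i\omega)^{-1}\|\le CN^z$ for all real $\omega$.

Wei's theorem [14] states that an m-accretive operator whose resolvent is bounded by $1/\Psi$ on the imaginary axis satisfies $\|e^{-\Omega t}\|\le e^{\pi/2-\Psi t}$. Our $\Omega$ is accretive in the energy norm. This proves the propagator bound and $\lambda_{\min}\ge cN^{-z}$.

For the upper bound, let $E_1\le E_2\le\cdots$ be the eigenvalues of $H$, with eigenvectors $\phi^{(n)}$ of definite parity. Equation (12) has three consequences:

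- The trial vector $(-1)^n\sin[\pi n/(N+1)]$ gives $E_1\le CN^{-2}$.
- The bound $h_\pi\ge\ln2$ and the min–max principle give $E_n\ge cn^2/N^2$.
- The bound $H\ge V_1e_1e_1^T$ gives $\sum_n(\phi_1^{(n)})^2/E_n\le1/V_1$.

Call a mode *low* if $E_n\le2E_1+N^{-2}$. The number of low modes is bounded, and Lemma 5 applies to each of them. Let $\omega_0=(\omega_\pi^2+E_1)^{1/2}$, and fix a large constant $M$. We can choose a circle centered at $\omega_0$, of radius $O(MN^{-z})$, that stays at least $MN^{-z}$ away from all low frequencies. On this circle consider the $2\times2$ matrix on the end ions

$$\mathcal D=1-i\eta\omega\,\Gamma^{1/2}(A-\omega^2)^{-1}\Gamma^{1/2},\qquad0\le\eta\le1 .$$

The low modes contribute a matrix of norm at most $C/M$. The contribution of the other modes is anti-Hermitian at $\omega=\omega_0$. On the circle it differs from that value by

$$O\Big(MN^{-z}\sum_n(\phi^{(n)}_1)^2E_n^{-2}\Big)=O(MN^{2-z}).$$

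For $M$ large and then $N$ large, the Hermitian part of $\mathcal D$ exceeds $1/2$. Hence $\det(A-\omega^2-i\eta\omega\Gamma)$ has no zero on the circle for any $\eta\in[0,1]$.

At $\eta=0$ this determinant vanishes at the center. By the argument principle it has a zero $\omega$ inside the circle at $\eta=1$. Then $i\omega$ is an eigenvalue of $\Omega$ with real part $O(N^{-z})$. ∎

Reference [1] read off a time roughly linear in $N$ from the temperature curves. That estimate concerns the visible approach of local temperatures, in which a few slow modes have little weight. Theorem 3 gives the time needed to relax every transverse mode.

## V. Conclusion

We have derived the bulk steady state of the uniform driven ion chain without truncating the Coulomb coupling. The plateau and the optimal driving rate follow from Eq. (11). An interior bath at an irrational position produces a dense family of images with explicit shapes. Complete relaxation through the end ions takes a time of order $N^z$, with $z\approx3.97$.

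The results are asymptotic in $N$, and $m(k)$ and $r_*(k)$ are given by a convergent iteration, not in closed form. We have not treated the boundary layers next to the baths and the ends, a background bath on every ion, or the unequal spacing of a harmonic axial trap.

## References

[1] G.-D. Lin and L.-M. Duan, *Thermalization and temperature distribution in a driven ion chain*, arXiv:1001.4559.

[2] G.-D. Lin and L.-M. Duan, *Sympathetic cooling in a large ion crystal*, arXiv:1511.02463.

[3] N. Freitas, E. Martinez, and J. P. Paz, *Heat transport through ion crystals*, arXiv:1312.6644.

[4] Z. Rieder, J. L. Lebowitz, and E. Lieb, J. Math. Phys. **8**, 1073 (1967).

[5] D. Roy and A. Dhar, J. Stat. Phys. **131**, 535 (2008).

[6] V. Kannan, A. Dhar, and J. L. Lebowitz, Phys. Rev. E **85**, 041118 (2012).

[7] F. Andreucci, S. Lepri, S. Ruffo, and A. Trombettoni, *Non-equilibrium steady states of long-range coupled harmonic chains*, arXiv:2305.00536.

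[8] S. Becker and A. Menegaki, *The optimal spectral gap for regular and disordered harmonic networks of oscillators*, J. Funct. Anal. **282** (2022).

[9] S. Becker, A. Menegaki, and J. Yu, *Spectral analysis and phase transitions for long-range interactions in harmonic chains of oscillators*, arXiv:2309.00945.

[10] M. Kwaśnicki, *Spectral analysis of subordinate Brownian motions in half-line*, arXiv:1006.0524.

[11] M. Kwaśnicki and J. Wszoła, *Generalised eigenvector expansion of infinite Toeplitz matrices with absolutely/completely monotone entries*, arXiv:2606.01986.

[12] R. L. Schilling, R. Song, and Z. Vondraček, *Bernstein Functions*, 2nd ed. (De Gruyter, 2012).

[13] W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II (Wiley, 1971), Chaps. XII and XVIII.

[14] D. Wei, *Diffusion and mixing in fluid flow via the resolvent estimate*, Sci. China Math. **64**, 507 (2021), Theorem 1.3.
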